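\documentclass[english]{lipics-v2021}
\usepackage{xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\Ot}{\tilde{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\POld}{\tilde{P}}
\newcommand{\dOld}{\tilde{d}}
\newcommand{\eOld}{\tilde{e}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cells}{\textsc{Cell Decomposition}\xspace}
\newcommand{\doorquery}{\textsc{Door Query}\xspace}

\title{Nearest Neighbor Searching in a Dynamic Simple Polygon in Square-Root Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
We study geodesic nearest neighbor searching when both the sites and the simple polygon that contains them change. The polygon changes by the insertion of barriers, which are line segments with an endpoint on its boundary. For $n$ sites in a polygon with $m$ vertices, the best known data structure, due to de Berg and Staals, supports insertions of sites and barriers in $\Ot(n^{3/4}+m^{3/4})$ amortized time and queries in $\Ot(n^{3/4}+m^{1/4}n^{1/2})$ expected time.

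We give a deterministic data structure of near-linear size with $\Ot(\sqrt n)$ amortized update time and $\Ot(\sqrt n)$ worst-case query time. These bounds depend only polylogarithmically on $m$, and sites can also be deleted. We group the sites into cells bounded by vertical segments. We show that a barrier separates the sites of only logarithmically many cells on average, and that every other cell can be maintained and queried in polylogarithmic time.
\end{abstract}

\section{Introduction}

In nearest neighbor searching we store a set $S$ of $n$ point sites so that we can quickly report the site closest to a query point. If the sites lie in a simple polygon $P$ with $m$ vertices, distance is measured along shortest paths inside $P$. When neither $S$ nor $P$ changes, point location in the geodesic Voronoi diagram~\cite{Aronov} answers queries in logarithmic time, and the diagram can be built in optimal $O(m+n\log n)$ time~\cite{Oh}.

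Changes to the sites are well understood. Chan~\cite{Chan} obtained polylogarithmic update and query times in the plane. Kaplan et al.~\cite{Kaplan} extended this to general distance functions, and Agarwal, Arge, and Staals~\cite{AAS} to simple polygons. More recently, Brewer and Wang~\cite{BW} treated additively weighted sites in a simple polygon, and van der Laan, Staals, and Theunissen~\cite{LST} treated approximate queries in polygons with holes. In all of this work the domain is fixed.

Much less is known when the domain changes. Goodrich and Tamassia~\cite{GT} support shortest path and ray shooting queries in a dynamic planar subdivision. Ishaque and T\'oth~\cite{IT}, and later Oh and Ahn~\cite{OA}, maintain geodesic convex hulls. The only nearest neighbor data structure for this setting that we know of is due to de Berg and Staals~\cite{dBS}. It supports inserting sites and barriers in $\Ot(n^{3/4}+m^{3/4})$ amortized time, and answers queries in $\Ot(n^{3/4}+m^{1/4}n^{1/2})$ expected time. Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n+m$.

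\subparagraph{Challenges.}
A barrier can matter in two ways. It may pass between the sites, which invalidates what we know about them as a group. It may also lie between the sites and the query point, and redirect the paths to all of them at once. De Berg and Staals handle both effects at query time. After $k$ insertions they cut the polygon into $O(k)$ ranges, and search each range with partition trees in $\Ot(\sqrt n)$ time. Balancing this against a rebuild every $k$ insertions gives the exponent $3/4$. Range searching arises naturally here, since two barriers can isolate any strip.

\subparagraph{Our results.}
We support the following updates:
\begin{enumerate}
\item inserting a \emph{barrier}, that is, a segment in $P$ that starts on $\partial P$ and whose relative interior avoids $\partial P$;
\item inserting a site;
\item deleting a site.
\end{enumerate}
The first two are the updates of~\cite{dBS}, where the third is left for future work. Our data structure is deterministic and uses $\Ot(n+m)$ space. Updates take $\Ot(\sqrt n)$ amortized time and queries take $\Ot(\sqrt n)$ worst-case time (Theorem~\ref{thm:main}). More generally, for any fixed $0\le\alpha\le 1/2$ we obtain query time $\Ot(n^{\alpha})$ with update time $\Ot(n^{1-\alpha})$. The amortization starts from an empty set of sites, so initial sites count as insertions. We have not optimized logarithmic factors, and our space bound has more of them than that of~\cite{dBS}.

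We avoid range searching by using that barriers are permanent. The sites are grouped into $O(\sqrt n)$ cells with vertical sides. One barrier can separate the sites of every cell, but we prove that on average it does so for only $O(\log n)$ cells. We can afford to rebuild those. For every other cell, the barrier changes only the paths from outside to its sides, and we keep track of these in polylogarithmic time.

Several ingredients come from earlier work. Periodic rebuilding, and distinguishing old from new chains in the structure of Goodrich and Tamassia, are from~\cite{dBS}. Amortizing barrier insertions over a hierarchy of vertical slabs follows Ishaque and T\'oth~\cite{IT}. Our cells are a geometric form of Frederickson's tree partitions~\cite{Fred}, and ordering the sites along a separating segment is from~\cite{AAS}.

\subparagraph{Organization.}
Section~\ref{sec:prelim} introduces cells and the shortest path primitives. Section~\ref{sec:overview} states the guarantees of our two components and derives the main theorem. Sections~\ref{sec:cells} and~\ref{sec:door} describe these components, and Section~\ref{sec:static} supplies a static structure used by the second. Until Section~\ref{sec:ext} we assume that every barrier ends in the interior of $P$. That section removes the assumption and proves the trade-off. Section~\ref{sec:conclusion} discusses what remains open.

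\section{Preliminaries}\label{sec:prelim}

We regard $P$ as cut open along its barriers. The two sides of a barrier are different edges, and each corner is a vertex of its own. We write $\pi(p,q)$ for the shortest path between $p$ and $q$, and $d(p,q)$ for its length. A path in $P$ is shortest if and only if it is locally shortest, and a shortest path meets any segment in $P$ in a connected set.

We work in the real RAM and can solve polynomial equations of constant degree in constant time. We assume general position over the whole update sequence. Sites lie in the interior of $P$, vertices and sites at different locations have different $x$-coordinates, and, as in~\cite{AAS}, no vertex is equidistant from two sites.

\subparagraph{Walls, doors, and cells.}
A \emph{wall} is a maximal vertical segment in $P$. A \emph{door} is a vertical segment whose endpoints lie on $\partial P$ and whose other points lie in the interior. A \emph{cusp} is a reflex vertex whose two edges both leave it to the left or both to the right. The tip of a barrier is an example. A wall through a cusp consists of two doors and cuts $P$ into three parts. Any other wall of positive length is a single door. Contracting every wall to a point turns $P$ into a tree $\T$, whose branching points are the walls through cusps.

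A \emph{cell} is the closure of a component of $P$ minus at most two walls. It has at most four doors on its boundary, and it contains the shortest path between any two of its points. A point is \emph{behind} a door $e$ of a cell $Z$ if it lies in the closed subpolygon that $e$ cuts off from $Z$.

\subparagraph{Funnels.}
The shortest paths from a point $p$ to the two endpoints of a door $e$ coincide up to a point called the \emph{apex}. They then continue as two convex chains, the \emph{sides} of the funnel~\cite{LP}. The extensions of the edges of the sides cut $e$ into intervals. For all $x$ in one interval, $\pi(p,x)$ has the same last vertex $u$ before $x$. Thus the function $x\mapsto d(p,x)$ on $e$ consists of \emph{pieces} of the form $w+|ux|$. This function is convex~\cite{PSR}.

\subparagraph{Dynamic shortest paths.}
Goodrich and Tamassia~\cite{GT} maintain a connected planar subdivision in $O(m)$ space, with $O(\log^2 m)$ worst-case time per edge or vertex insertion, ray shooting query, and shortest path query. They store shortest paths in \emph{chain trees}. These are balanced binary trees whose leaves are edges, and in which each node represents a subchain and stores its length. A shortest path query rearranges the structure so that the path is held by $O(1)$ chain trees (see also~\cite[Section~4]{dBS}). We use this result in the following form.

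\begin{lemma}\label{lem:sp}
After $\Ot(m)$ preprocessing time, we can maintain $P$ and a collection of shortest paths in $P$, called \emph{canonical paths}, in $\Ot(m)$ space and $\Ot(1)$ time per barrier insertion, such that the following holds.
\begin{enumerate}
\item A canonical path with more than one edge is the concatenation of two canonical paths. A barrier insertion creates $\Ot(1)$ canonical paths.
\item In $\Ot(1)$ time we can report $d(p,q)$, and report $\pi(p,q)$ as a concatenation of $\Ot(1)$ canonical paths and single edges. In the same time we can find the $i$-th vertex of $\pi(p,q)$, shoot a ray, compare two points in the order along $\partial P$, and convert between vertices and their ranks in that order.
\item These queries are also available in every earlier version of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The canonical paths are the subchains of the nodes of the chain trees. Since a node stores the length of its subchain, an operation writes to every node whose subchain it changes. There are $O(\log^2m)$ such nodes, and after an insertion we regard their subchains as newly created.

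After a shortest path query, the path consists of the subchains of the maximal subtrees that were not written to, and of the edges in the leaves that were. We record these and then undo the changes made by the query. So queries create no canonical paths. Subtree sizes give the $i$-th vertex, and a balanced tree on the edges of $P$ gives the order along $\partial P$.

For item~3 we store the history of every memory word~\cite{DSST}. This costs a logarithmic factor in time and $\Ot(1)$ space per insertion.
\end{proof}

In particular, we can test in $\Ot(1)$ time on which side of a door a point lies: shoot a vertical ray from the point and compare positions along $\partial P$. We can also find the apex of a funnel by binary search, and hence the $i$-th piece of $d(p,\cdot)$ on a door, in $\Ot(1)$ time.

\section{Overview of the data structure}\label{sec:overview}

The data structure has two components. The \cells data structure groups the sites, and one \doorquery data structure per door answers queries from behind that door.

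\begin{definition}
A \emph{decomposition} consists of a \emph{buffer} of sites and a set of cells with disjoint interiors. Each cell $Z$ has a nonempty set $S_Z\subseteq S\cap Z$, and the buffer and the sets $S_Z$ partition $S$. The cells need not cover $P$.
\end{definition}

Consider a new barrier that passes through a cell $Z$ and has no endpoint in it. It enters through one wall, leaves through the other, and cuts $Z$ into two cells of the new polygon. If both contain sites of $S_Z$, the barrier \emph{splits} $Z$. Otherwise it \emph{trims} $Z$, and we shrink $Z$ to the part that contains $S_Z$. We regard a trimmed cell as the same cell, whose doors have become shorter or have disappeared.

\begin{theorem}\label{thm:cells}
Starting from $S=\emptyset$, the \cells data structure maintains a decomposition in $O(n)$ additional space and $\Ot(\sqrt n)$ amortized time per update, such that the following holds.
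\begin{enumerate}
\item There are $O(\sqrt n)$ cells. The buffer and each set $S_Z$ have size $O(\sqrt n)$.
\item A cell lives for $O(\sqrt n)$ updates. During its life, $S_Z$ does not change, and every barrier that enters $Z$ trims it.
\item The total size of the sets $S_Z$ of newly created cells is $\Ot(\sqrt n)$ amortized per update.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:door}
Let $e$ be a door of a cell $Z$. The \doorquery data structure for $e$ can be built in $\Ot(|S_Z|)$ time and space. Given a point $q$ behind $e$, it reports a nearest neighbor of $q$ in $S_Z$ in $\Ot(1)$ time. As long as $S_Z$ does not change and every barrier that enters $Z$ trims it, the structure can be maintained in $\Ot(1)$ time and additional space per barrier insertion.
\end{theorem}

Together these give our main result.

\begin{theorem}\label{thm:main}
Given a simple polygon and an empty set of sites, we can build in $\Ot(m)$ time a deterministic data structure that supports inserting barriers and inserting and deleting sites in $\Ot(\sqrt n)$ amortized time. It answers geodesic nearest neighbor queries in $\Ot(\sqrt n)$ worst-case time and uses $\Ot(n+m)$ space. Here $n$ and $m$ are the current numbers of sites and vertices.
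\end{theorem}

\begin{proof}
We maintain the structures of Lemma~\ref{lem:sp} and Theorem~\ref{thm:cells}. Whenever a cell is created, we build a \doorquery data structure for each of its doors. By item~3 of Theorem~\ref{thm:cells}, this takes $\Ot(\sqrt n)$ amortized time per update. By item~2 these structures can be maintained for as long as the cell lives, and a barrier insertion spends $\Ot(1)$ time on each of the $O(\sqrt n)$ doors. Each door uses $\Ot(\sqrt n)$ space by items~1 and~2, so all doors together use $\Ot(n)$.

A query point $q$ is behind a door of every cell, except for at most one cell that contains $q$. We compute the distance from $q$ to each site of that cell and of the buffer. For every other cell we find such a door and query its data structure. We return the closest of these $O(\sqrt n)$ candidates.
\end{proof}

\section{Cell decomposition data structure}\label{sec:cells}

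In this section we prove Theorem~\ref{thm:cells}. We first show how to create cells and how to recognize trimming.

\begin{lemma}\label{lem:refine}
Given $t$ walls, we can add at most $t$ walls in $\Ot(t)$ time so that all walls together cut $P$ into $O(t)$ cells. The cell containing a given site can then be found in $\Ot(1)$ time.
\end{lemma}

\begin{proof}
We add the branching points of the subtree of $\T$ spanned by the given walls. There are fewer than $t$ of them. A remaining component that bordered three walls would contain another such branching point, so every component is a cell.

To find these walls, sort the given walls as $w_1,\dots,w_t$ by the positions of their top endpoints along $\partial P$. Let $c$ be a branching point that is not among them. The three parts cut off by $c$ meet $\partial P$ in three arcs, so they divide the sorted walls into three nonempty cyclic intervals. Hence, for some $i$, the walls $w_1,w_i,w_{i+1}$ lie in three different parts.

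It remains to find $c$ from such a triple. Pick a point on each of the three walls. Two of the three parts lie on the same side of $c$. The shortest path between their points meets both doors of $c$ and meets $c$ in a connected set, so it bends at the cusp of $c$. The walls through the vertices of this path occur in order along a path in $\T$. For any one of them, comparing positions along $\partial P$ tells us in which part the third point lies, and hence whether $c$ comes earlier or later. A binary search on each of the three shortest paths thus finds $c$, if it exists, in $\Ot(1)$ time. We do this for every $i$.

Finally, we sort the endpoints of all doors along $\partial P$, and obtain the cells in one scan. A site lies in the same cell as the boundary point vertically above it.
\end{proof}

\begin{lemma}\label{lem:side}
A new cell $Z$ can be preprocessed in $\Ot(|S_Z|)$ time so that the following holds, also after any number of trimmings. For a barrier that passes through $Z$ with no endpoint in it, we can decide in $\Ot(1)$ time which of the two parts contain sites of $S_Z$.
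\end{lemma}

\begin{proof}
Such a barrier exists only if $Z$ borders two walls. Then $\partial Z$ contains two arcs of $\partial P$, and the barrier separates these arcs. Consider the wall through a site $s\in S_Z$. If both its endpoints lie on the same arc, the barrier does not cross it, and $s$ is in the part containing that arc. Otherwise the barrier crosses it, and $s$ is in the upper part if and only if $s$ lies above the line through the barrier.

We store for each arc whether it has a site of the first kind, and we store the convex hull of the sites of the second kind. Two extreme point queries on the hull then complete the test. A barrier that passes through the trimmed cell also passes through the original cell, and divides $S_Z$ in the same way. So the stored information stays valid.
\end{proof}

\subparagraph{Rebuilding.}
To rebuild the decomposition, we set $g=\lceil\sqrt{n+1}\,\rceil$ and sort the sites by the positions of the top endpoints of their walls along $\partial P$. We select every $g$-th site, starting with the first, and let the selected sites form the buffer. We apply Lemma~\ref{lem:refine} to their walls, assign the other sites to the resulting $O(g)$ cells, and discard cells without sites.

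A cell contains at most two arcs of $\partial P$, and no selected wall ends in the interior of such an arc. So $|S_Z|\le 2g$ for every cell. A rebuild takes $\Ot(n)$ time.

\subparagraph{Updates.}
An inserted site goes into the buffer. A deleted site is removed from the buffer, or else its cell is replaced by a new cell with the same region and one site fewer (or discarded, if no site is left).

When a barrier is inserted, we inspect every cell. If the barrier misses the cell we do nothing, and if it trims the cell we shorten the doors. Lemma~\ref{lem:side} distinguishes trimming from splitting. We \emph{replace} each cell $Z$ that is split or contains an endpoint of the barrier. At most six cells contain an endpoint.

To replace $Z$, note that the barrier cuts its doors into at most six doors of the new polygon. We apply Lemma~\ref{lem:refine} to the walls containing them, distribute $S_Z$ over the resulting cells, and keep the cells that receive a site. These $O(1)$ cells lie inside $Z$, so interiors stay disjoint. A replacement takes $\Ot(g)$ time.

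An \emph{event} is an update or the split of a cell. We rebuild as soon as an update brings the number of events since the last rebuild to $g$ or more.

\subsection{Analysis}

The cost depends on the number of splits. The next lemma bounds this number independently of $m$. It is the reason for using vertical walls.

\begin{lemma}\label{lem:splits}
During any $t$ consecutive updates that start with $n$ sites, $O((n+t)\log(n+t))$ cells are split.
\end{lemma}

\begin{proof}
Let $P_0$ be the polygon before these updates. Let $Y$ consist of all sites present at some moment during them, and of the endpoints of all barriers they insert. Let $W$ consist of $Y$ and of every cusp of $P_0$ whose wall in $P_0$ has points of $Y$ in all three parts. These walls are branching points of the subtree spanned by $Y$ in the tree of $P_0$, so $|W|\le2|Y|=O(n+t)$.

\emph{Witnesses.} Suppose that a barrier $\beta$ splits a cell $Z$, and let $P$ be the polygon just before $\beta$ is inserted. We claim that some wall of $P$ crossed by $\beta$ strictly between the two walls of $Z$ contains a point $a\in W$ above $\beta$, where $a$ is a site or a cusp of $P$.

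Take a site $s\in S_Z$ in the upper part of $Z$. If $\beta$ crosses the wall through $s$, let $a=s$. Otherwise consider $\T$. The cell $Z$ is a subtree of $\T$ that has its two walls as leaves, and $\beta\cap Z$ is the path between them. The wall of $s$ is connected to this path at an interior branching point. This is a wall through a cusp, which we take as $a$. The barrier crosses one door of this wall, and the other door cuts off $s$. Since $s$ is in the upper part, the latter is the upper door. So $a$ lies above $\beta$.

We check that this cusp belongs to $W$. If it is an endpoint of a barrier inserted during these updates, it is in $Y$. Otherwise it is a cusp of $P_0$. The barrier $\beta$ crosses the lower door of its wall in $P_0$, so two of the three parts contain an endpoint of $\beta$. The third part is cut off by the upper door. If an earlier barrier of these updates crosses that door, it has an endpoint in the third part. If none does, the third part contains $s$. This proves the claim.

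Symmetrically, there is a point $b\in W$ below $\beta$ with the same properties. We call $a$ and $b$ the \emph{witnesses} of the split.

\emph{Counting.} Build a balanced binary tree on $W$, sorted by $x$-coordinate. For a node $\nu$, let $W_\nu$ be the points in its subtree, and let its \emph{slab} be the smallest closed vertical slab containing them. A barrier \emph{spans} $\nu$ if its endpoints lie strictly outside the slab, on opposite sides. Two points of $W_\nu$ are \emph{equivalent} if they lie strictly above the same spanning barriers, among those inserted so far during these updates. Classes are only ever refined. So for each $\nu$, fewer than $|W_\nu|$ barriers increase the number of classes.

Charge each split to the pair $(\beta,\nu)$, where $\nu$ is the lowest common ancestor of its witnesses $a$ and $b$. The $x$-interval between $a$ and $b$ contains the gap between the two children of $\nu$. Different cells meet $\beta$ in segments with disjoint interiors, so their witnesses have disjoint $x$-intervals. Hence no pair is charged twice.

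If $\beta$ does not span $\nu$, the slab of $\nu$ contains an endpoint of $\beta$. There are $O(\log|W|)$ such nodes for each barrier.

Suppose that $\beta$ spans $\nu$. Consider the path that goes from $a$ down to $\beta$, along $\beta$, and down to $b$. It stays in the slab and, apart from $a$ and $b$, in the interior of $P$. Neither a site nor a cusp lies in the relative interior of a barrier. So no earlier spanning barrier meets this path, and $a$ and $b$ were equivalent before the insertion. Afterwards they are not, so $\beta$ increases the number of classes of $\nu$.

The number of splits is therefore at most $O(t\log|W|)+\sum_\nu|W_\nu|=O((n+t)\log(n+t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
There are at most $g$ updates between two rebuilds, so $g=\Theta(\sqrt{n+1})$ at all times. Each event adds $O(1)$ cells and at most one buffered site. The last update before a rebuild increases the number of cells by at most a constant factor. This gives items~1 and~2.

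Each event takes $\Ot(g)$ time and creates cells of total size $O(g)$. The same holds after we distribute each rebuild over the at least $g$ events that precede it.

Divide the updates into periods, where a period that starts with $n$ sites consists of $\lfloor n/2\rfloor+1$ updates. By Lemma~\ref{lem:splits}, such a period has $\Ot(n+1)$ events. Its running time and the total size of the cells it creates are thus $\Ot((n+1)^{3/2})$. We charge a complete period to its own updates. We charge the last, incomplete period to the updates of the period before it, whose length is comparable. This proves the time bound and item~3.
\end{proof}

\section{Door query data structure}\label{sec:door}

In this section we prove Theorem~\ref{thm:door}. Fix a cell $Z$ and a door $e$. By symmetry, assume that $Z$ borders $e$ from the left, and let $H$ be the open halfplane to the right of the line through $e$. Let $\POld$, $\dOld$, and $\eOld$ be the polygon, the distance, and the door at the time we build the structure. For $x\in\eOld$ define
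\[
 f(x)=\min_{s\in S_Z}\dOld(s,x).
\]
Cutting a polygon along a chord does not change shortest paths within either part. So trimming does not change distances inside the remaining cell, and for every $q$ behind the current door $e\subseteq\eOld$ we have
\begin{equation}\label{eq:door}
 \min_{s\in S_Z}d(s,q)=\min_{x\in e}\bigl(f(x)+d(x,q)\bigr).
\end{equation}
The function $f$ is fixed, and only the second term changes over time. We store $f$ in the following static structure, which we construct in Section~\ref{sec:static}.

\begin{lemma}\label{lem:static}
In $\Ot(|S_Z|)$ time we can build a data structure that answers the following queries in $\Ot(1)$ time, where $J$ is a closed interval of $\eOld$.
\begin{itemize}
\item Given $x\in\eOld$, report $f(x)$ and a site that attains it.
\item \emph{Direct query:} given $J$ and $p\in H$, find $x\in J$ minimizing $f(x)+|xp|$.
\item \emph{Vertex query:} given $J$ and a vertex $p$ of $\POld$ behind $\eOld$, find $x\in J$ minimizing $f(x)+\dOld(x,p)$.
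\end{itemize}
\end{lemma}

We could evaluate~\eqref{eq:door} with one direct query per vertex of the funnel from $q$ to $e$. The funnel may have many vertices, so we handle a whole canonical path at a time.

\begin{definition}\label{def:tangential}
A directed path $\mu=u_0u_1\dots u_k$ with $u_0,\dots,u_{k-1}\in H$ is \emph{tangential} if
\begin{itemize}
\item for $1\le i\le k$, the ray from $u_{i-1}$ through $u_i$ meets $e$ in a point $x_i$, and the points $x_1,\dots,x_k$ appear in this order, upward or downward, along $e$; and
\item for $1\le i<k$ and every $x\in[x_i,x_{i+1}]$, the path $\pi(u_0,x)$ is $u_0\dots u_ix$.
\end{itemize}
Its \emph{range} is $J(\mu)=[x_1,x_k]$. We write $\opt(\mu)$ for a point $x\in J(\mu)$ that minimizes $f(x)+d(u_0,x)$.
\end{definition}

If the apex of a funnel from behind $e$ does not lie on $e$, then both sides of the funnel are tangential. Subpaths of tangential paths are tangential. The next lemma shows that $\opt(\mu)$, once computed, never has to be updated.

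\begin{lemma}\label{lem:stable}
Let $\mu$ be a canonical path that is currently tangential. Consider an earlier moment, not before the construction of the data structure, at which $\mu$ was already canonical. Then $\mu$ was tangential at that moment, and the paths in Definition~\ref{def:tangential} were the same.
\end{lemma}

\begin{proof}
The earlier door contains the current one, and the path $u_0\dots u_ix$ also exists in the earlier polygon. At $u_1,\dots,u_{i-1}$ this path turns exactly as $\mu$ does. At $u_i$ it turns in the same direction as $\mu$, by at most the same angle, because $x$ lies between $x_i$ and $x_{i+1}$. Since $\mu$ was canonical, it was locally shortest in the earlier polygon. Hence so was $u_0\dots u_ix$, and it was the shortest path.
\end{proof}

\begin{lemma}\label{lem:table}
With $\Ot(1)$ time and space per barrier insertion, we can report $\opt(\mu)$ in $\Ot(1)$ time for every canonical path $\mu$, in either direction, that is currently tangential.
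\end{lemma}

\begin{proof}
If $\mu$ is a single edge, its range is a single point. Assume that $k\ge2$.

Suppose first that $\mu$ has been canonical since the structure was built. By Lemma~\ref{lem:stable}, it was tangential in $\POld$. So $u_1$ is a vertex of $\POld$ behind $\eOld$, and $d(u_0,x)=|u_0u_1|+\dOld(u_1,x)$ for all $x\in J(\mu)$. A vertex query with $J(\mu)$ and $u_1$ gives $\opt(\mu)$.

For the canonical paths created later we keep a table. After each barrier insertion we process the $\Ot(1)$ new canonical paths bottom-up, in both directions. Let $\mu$ be the concatenation of the canonical paths $\mu_1=u_0\dots u_i$ and $\mu_2=u_i\dots u_k$. If $\mu$ is tangential, then so are $\mu_1$ and $\mu_2$, and
\[
 J(\mu)=J(\mu_1)\cup[x_i,x_{i+1}]\cup J(\mu_2).
\]
The shortest paths from $u_0$ to the last two intervals pass through $u_i$, and $u_i$ sees all of the middle interval. So $\opt(\mu)$ can be chosen among three points: $\opt(\mu_1)$, $\opt(\mu_2)$, and the answer to the direct query with $[x_i,x_{i+1}]$ and $u_i$. We compare them using shortest path queries and store the best.

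We do not test whether $\mu$ is tangential. We run this procedure regardless, and store nothing if one of its steps is undefined, for example because a ray misses the door. By induction, the entry is correct whenever $\mu$ is tangential at its creation. By Lemma~\ref{lem:stable}, a path that is tangential later was tangential at its creation, with the same distances. So its entry is still correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:door}]
Lemmas~\ref{lem:static} and~\ref{lem:table} give the construction and update bounds. Let $q$ be behind $e$, and let $a$ be the apex of the funnel from $q$ to $e$. If $a$ lies on $e$, then $x=a$ attains the minimum in~\eqref{eq:door}, because $f$ is $1$-Lipschitz.

Otherwise, we use Lemma~\ref{lem:sp} to write each side of the funnel as a concatenation of $\Ot(1)$ canonical paths and single edges. All of these are tangential. The door is covered by $\Ot(1)$ intervals of two kinds.
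\begin{itemize}
\item The range of one of these paths $\mu$. The shortest paths from $q$ to $J(\mu)$ pass through the first vertex of $\mu$. So $\opt(\mu)$ is a best point in this interval.
\item The gap between two consecutive ranges. The shortest paths from $q$ to this gap end with a segment from a common vertex $u$, which is the apex or the vertex where two of the paths meet. A direct query with $u$ gives a best point in this interval.
\end{itemize}
We evaluate $f(x)+d(x,q)$ for these $\Ot(1)$ points. For the best of them, we return a site that attains $f(x)$. By~\eqref{eq:door} this is a nearest neighbor of $q$ in $S_Z$.
\end{proof}

\section{Static queries on a door}\label{sec:static}

It remains to prove Lemma~\ref{lem:static}. All shortest paths in this section are in $\POld$, which we access through item~3 of Lemma~\ref{lem:sp}. Let $z=|S_Z|$.

\subparagraph{Windows.}
Two sites on the same side of a chord are equidistant from at most one point of the chord (see~\cite{AAS} and~\cite[Section~6]{dBS}). We can find where their distance functions cross in $\Ot(1)$ time, by a binary search on the pieces of each. It follows that each site attains $f$ on at most one interval of $\eOld$, which we call its \emph{window}, and that divide and conquer computes all windows in $\Ot(z)$ time. We discard windows of length zero. A binary search on the windows answers the first query of Lemma~\ref{lem:static}.

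For an interval $J\subseteq\eOld$ define
\[
 F_J(p)=\min_{x\in J}\bigl(f(x)+|xp|\bigr)
 \qquad\text{and}\qquad
 G_J(p)=\min_{x\in J}\bigl(f(x)+\dOld(x,p)\bigr).
\]
If $J$ lies within one window, each of these is the minimum of a sum of two convex functions whose pieces we can access. Binary searches on the pieces then find a minimizer in $\Ot(1)$ time.

We store the windows in the leaves of a balanced binary tree, and call the union of the windows below a node a \emph{block}. Every interval is the union of $O(\log z)$ blocks and at most two parts of windows. It therefore suffices to find, for a block $J$ and a point $p$, a window of $J$ that attains $F_J(p)$ or $G_J(p)$.

Let $p_1,p_2,\dots$ be the vertices behind $\eOld$, in the order along $\partial\POld$ from the top endpoint of $\eOld$ to its bottom endpoint. Both kinds of queries rely on the usual crossing argument.

\begin{lemma}\label{lem:monge}
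Let $J$ and $J'$ be intervals of $\eOld$ with disjoint interiors, with $J$ above $J'$. Then $F_J-F_{J'}$ is nondecreasing as a point moves down a vertical line in $H$, and $G_J-G_{J'}$ is nondecreasing along $p_1,p_2,\dots$.
\end{lemma}

\begin{proof}
Let $p$ come before $p'$ in the sequence. Let $x\in J$ attain $G_J(p')$, and let $x'\in J'$ attain $G_{J'}(p)$. The points $x,p,p',x'$ appear in this order on the boundary of the subpolygon behind $\eOld$. So the shortest paths from $x$ to $p'$ and from $x'$ to $p$ meet. Exchanging their ends gives
\[
 \dOld(x,p)+\dOld(x',p')\le\dOld(x,p')+\dOld(x',p).
\]
Adding $f(x)+f(x')$ yields $G_J(p)+G_{J'}(p')\le G_J(p')+G_{J'}(p)$. The argument for $F$ is the same, with segments in place of shortest paths.
\end{proof}

\subsection{Vertex queries}

We proceed in the manner of Overmars and van Leeuwen~\cite{OvL}. For a block with upper child $J$ and lower child $J'$, we store the first index $i$ with $G_J(p_i)>G_{J'}(p_i)$, if there is one. By Lemma~\ref{lem:monge}, comparing the rank of a query vertex with this index tells us which child attains the minimum. So a query descends to an optimal window in $\Ot(1)$ time.

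We compute the indices bottom-up. Each requires a binary search over $p_1,p_2,\dots$, in which every step queries the two children. The total time is $\Ot(z)$.

\subsection{Direct queries}

Fix a block with windows $I_1,\dots,I_t$ from top to bottom, and write $F_j=F_{I_j}$. For $X>0$, let $\ell_X$ be the vertical line in $H$ at distance $X$ from the door. We sweep this line to the right and remove windows that can no longer be optimal, much as arcs vanish from the beach line in Fortune's algorithm~\cite{Fortune}.

For $i<j<k$, say that $j$ is \emph{needed at $X$} between $i$ and $k$ if some $p\in\ell_X$ satisfies both $F_j(p)<F_i(p)$ and $F_j(p)<F_k(p)$.

\begin{lemma}\label{lem:tau}
There is a value $\tau(i,j,k)\in[0,\infty]$ such that $j$ is needed at $X$ between $i$ and $k$ if and only if $X<\tau(i,j,k)$. It can be computed in $\Ot(1)$ time.
\end{lemma}

\begin{proof}
Let $p$ satisfy both inequalities, and let $x\in I_j$ attain $F_j(p)$. As we move from $p$ towards $x$, the function $F_j$ decreases at unit rate, while $F_i$ and $F_k$ decrease at most at unit rate. So $j$ is also needed at every smaller value of $X$. The inequalities are strict and the functions are continuous, so $j$ is needed at slightly larger values too. This shows that $\tau$ exists.

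Next we decide, for a given $X$, whether $X<\tau$. Let $s$ be the site of window $I_j$. Extend the shortest paths from $s$ to the endpoints of $I_j$, and to the breakpoints of $\dOld(s,\cdot)$ in $I_j$, straight into $H$. These rays do not cross. In each region into which they cut $H$, we have $F_j(p)=w+|up|$ for a fixed number $w$ and point $u$. Here $u$ is the last vertex of the path from $s$, or an endpoint of $I_j$ in the two outermost regions. (If the paths from $s$ run along the door, there is a single region, and $u$ is an endpoint of $I_j$.) We can access any ray and region by its index in $\Ot(1)$ time. The same holds for $F_i$ and $F_k$.

By Lemma~\ref{lem:monge}, the points of $\ell_X$ with $F_j<F_i$ are those below some height $y_1$, and the points with $F_j<F_k$ are those above some height $y_2$. These heights may be infinite. We find each by binary searches on the rays of the two functions, followed by a computation of constant size. Then $X<\tau$ if and only if $y_2<y_1$.

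This decision procedure takes $\Ot(1)$ time. Each of its branches depends on $X$ through a semialgebraic condition of constant complexity, whose outcome changes at $O(1)$ values of $X$. We apply parametric search~\cite{Megiddo}. That is, we simulate the procedure while maintaining an open interval of values of $X$ that all follow the same branches, and whose closure contains $\tau$. At each branch we locate $\tau$ among the $O(1)$ critical values by running the procedure itself. The answer is constant on the final interval, and it tells us which endpoint of that interval is $\tau$. This takes $\Ot(1)$ time.
\end{proof}

We start with the list $1,\dots,t$. An element $j$ with neighbors $i$ and $k$ in the list has key $\tau(i,j,k)$. As long as some key is finite, we remove an element with the smallest key and recompute the keys of its neighbors. The \emph{time} of a removal is the largest key removed so far. We store all versions of the list in a persistent search tree~\cite{DSST}. This takes $\Ot(t)$ time for the block, and $\Ot(z)$ time for all blocks.

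Given a query point $p\in\ell_X$, we take the list after all removals with time at most $X$. Each removed element $j$ had $\tau(i,j,k)\le X$, and so $F_j(p)\ge\min\{F_i(p),F_k(p)\}$ for its neighbors at the time of removal. Hence the list still contains an optimal window for $p$.

All keys in this list exceed $X$. So for any three consecutive elements $i,j,k$ there is a point $p'\in\ell_X$ with $F_j(p')<F_i(p')$ and $F_j(p')<F_k(p')$. If $F_i(p)\le F_j(p)$, then $p$ lies above $p'$ by Lemma~\ref{lem:monge}. The same lemma then gives $F_j(p)<F_k(p)$. Thus the values at $p$ strictly decrease along the list until they reach their minimum, and never decrease afterwards. A binary search that compares adjacent elements finds the minimum in $\Ot(1)$ time. This completes the proof of Lemma~\ref{lem:static}.

\section{Extensions}\label{sec:ext}

\subparagraph{Barriers that split the polygon.}
If both endpoints of a barrier lie on the boundary, the polygon falls apart into faces, and a query asks for the nearest site in its own face. The structure of Goodrich and Tamassia supports such insertions, and so does Lemma~\ref{lem:sp} if we keep one boundary tree per face.

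We store the cells and buffered sites of each face separately. A rebuild treats each face that contains sites on its own, with the same value of $g$. So each face has $O(\sqrt n)$ cells and buffered sites, and an operation inspects only its own face. A barrier that splits a face is processed as in Section~\ref{sec:cells}, applying Lemma~\ref{lem:refine} in each of the two new faces. We then distribute the cells and buffered sites over these faces in $\Ot(\sqrt n)$ time. The proof of Lemma~\ref{lem:splits} is unchanged, with $\T$ now a forest. The at most $g$ barriers between two rebuilds each add $\Ot(\sqrt n)$ table entries. Hence Theorem~\ref{thm:main} holds for all barriers.

\subparagraph{Faster queries.}
We can trade update time for query time.

\begin{corollary}
For any fixed $0\le\alpha\le1/2$, Theorem~\ref{thm:main} holds with $\Ot(n^\alpha)$ worst-case query time and $\Ot(n^{1-\alpha})$ amortized update time.
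\end{corollary}

\begin{proof}
We select every $\lceil n^{1-\alpha}\rceil$-th site in a rebuild, and rebuild after $\lceil n^\alpha\rceil$ events. There are then $O(n^\alpha)$ cells and buffered sites, and each event costs $\Ot(n^{1-\alpha})$ time. The rest of the analysis is unchanged, except that we can no longer scan the cell $Z$ that contains the query point.

Distances inside $Z$ do not change while it lives, so a static structure for $S_Z$ in the polygon $\POld$ at its creation suffices. We build it recursively. For a set $A$ of more than constantly many sites, we select every $\lfloor|A|/4\rfloor$-th site as in a rebuild. This gives $O(1)$ selected sites and $O(1)$ cells of $\POld$, each with at most $|A|/2$ sites. We build a \doorquery data structure for each of their doors, and recurse on the sites of each cell. This takes $\Ot(|S_Z|)$ time and space, and needs no updates. A query runs in $\POld$. It checks the selected sites, queries one door of all cells but at most one, and recurses into the remaining cell. This takes $\Ot(1)$ time.
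\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The natural goal is polylogarithmic update and query time, as for a static polygon~\cite{AAS}. We do not reach it, and we know of no polynomial lower bound for amortized insertions. Our approach stops at $\sqrt n$ because a query visits every cell, while a barrier forces us to rebuild the cells that contain its endpoints.

We also do not support deleting barriers. Both Lemma~\ref{lem:splits} and Lemma~\ref{lem:stable} rely on barriers being permanent. Polylogarithmic bounds seem unlikely in that setting. For sites in a box, two barriers isolate any strip, and a query inside the strip finds a site if and only if the strip contains one. So a data structure that can delete barriers tests a strip for emptiness with $O(1)$ operations. The same holds for one with worst-case update bounds, since its changes can be undone. Using infinitesimally thin strips, polylogarithmic bounds would solve Hopcroft's problem in near-linear time, whereas the best known bound is $O(n^{4/3})$~\cite{CZ}. Whether barrier deletions can be supported in sublinear time remains open.

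\end{document}
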